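\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\X}{\ensuremath{\mathsf{X}}}
\newcommand{\ACX}{\ensuremath{\mathsf{AC(X)}}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\TF}{\mathcal{T}_\Sigma}
\newcommand{\can}{\mathtt{can}}
\newcommand{\solve}{\mathtt{solve}}
\newcommand{\rsa}{\rightsquigarrow}
\newcommand{\nf}{\mathord{\downarrow}}
\newcommand{\cfg}[3]{\langle\, #1 \mid #2 \mid #3 \,\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\start}{\mathsf{start}}
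\newcommand{\reset}{\mathsf{reset}}
\newcommand{\sig}{\mathsf{sig}}

\title{Ground AC Completion Modulo Arbitrary Shostak Theories:\\
Termination and Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \ACX{} procedure of Conchon, Contejean and Iguernelala turns ground
equations over AC symbols, uninterpreted symbols and a Shostak theory \X{}
into a rewriting system that decides their word problem, provided the
canonizer and the solver of \X{} are compatible with an AC-reduction ordering.
We remove this hypothesis and determine how large such a system has to be. For
every Shostak theory, including those whose solvers create variables, we give
a completion procedure all of whose runs terminate. On an input of size $n$, a
natural strategy yields a convergent system after $2^{2^{O(n)}}$ inferences.
This is optimal for convergent systems equivalent to the input, whatever
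auxiliary constants they use. However, if unique normal forms are required
only for terms over the input signature, a terminating system of size
$2^{O(n)}$ always exists. This bound is optimal too.
\end{abstract}

\section{Introduction}

Operators such as union or multiplication are associative and commutative
(AC). The proof obligations in which they occur usually involve arithmetic,
data structures and uninterpreted functions as well. A rewriting system is an
attractive way to handle ground hypotheses of this kind: once computed, it
answers every equality query by normalization.

Conchon, Contejean and Iguernelala~\cite{CCI} showed how to compute such a
system when the interpreted symbols belong to a Shostak theory \X. Their main
theorem~\cite[Theorem~5.1]{CCI} says that, on a finite set $E$ of ground
equations, every strongly fair run of their procedure \ACX{} terminates. The
run either detects an inconsistency or returns a system $R$ such that
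\begin{equation}\label{eq:spec}
\forall s,t\in\TF.\qquad
s=_{E,AC,\X}t \iff \can(s)\nf_R=\can(t)\nf_R .
\end{equation}
Here $\TF$ is the set of ground terms over the input signature, and $\can$ is
a canonizer for $AC\cup\X$, applied again after every rewriting step.

The theorem gives no bound on $R$, and it rests on a strong
hypothesis~\cite[Axiom~3.2]{CCI}: the canonizer and all the answers of the
solver must be decreasing for one total AC-reduction ordering. Consider the
assertion
\begin{equation}\label{eq:example}
a\approx \mathsf{s}(u(a,b))\ \wedge\ u(a,c)\approx b
\quad\vdash\quad u(b,b)\approx u(a,u(b,c)),
\end{equation}
where $u$ is AC and $\mathsf{s}$ is the successor on natural numbers. Solving
the first equation gives $a\to\mathsf{s}(u(a,b))$, a rule that no reduction
ordering contains. Free constructors raise the same difficulty. In addition,
the proof in~\cite{CCI} takes solved forms to be consequences of the equation
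solved. This leaves no room for the fresh variables that solvers for records
or for linear integer equations introduce.

In this paper, we prove the following for an arbitrary Shostak theory \X{} and
an input of size $n$.
\begin{enumerate}
\item There is a completion procedure, with no compatibility hypothesis, all
of whose runs terminate. It detects inconsistency or returns a convergent
system satisfying~\eqref{eq:spec}, in $2^{2^{O(n)}}$ inferences under a
natural strategy (Theorem~\ref{thm:main}).
\item For every consistent input, \eqref{eq:spec} is achieved by a terminating
system of size $2^{O(n)}$ (Theorem~\ref{thm:small}). In the worst case this is
exponentially smaller than any output of completion.
\item Both bounds are optimal up to the constants hidden in $O(n)$, already
for one AC symbol and the empty theory \X{} (Theorem~\ref{thm:lower}).
\end{enumerate}
Our systems use auxiliary constants, as does the term abstraction
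of~\cite[Section~6]{CCI}. If the canonizer of \X{} duplicates variables, all
copies of a redex are rewritten together; Section~\ref{sec:shostak} shows that
termination can otherwise fail.

Ground AC theories were shown to have finite convergent systems by Narendran
and Rusinowitch~\cite{NR} and by March\'e~\cite{Marche}. Bachmair, Tiwari and
Vigneron~\cite{BTV} and Kapur~\cite{Kapur} avoid AC-compatible orderings by
naming subterms with constants. Kapur also treats further axioms on the AC
symbols, and Ringeissen and Vigneron~\cite{RV} combine such procedures for
several equational theories. These works do not cover arbitrary Shostak
theories. Our procedure joins their naming technique with the use of solvers
in Shostak's algorithm~\cite{Shostak,SR}. Decidability of the word problem is
not at issue here, since the method of Nelson and Oppen~\cite{NO} provides it.

For one AC symbol, the word problem is complete for exponential
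space~\cite{MM}. Convergent systems over the \emph{given} constants can be
computed in exponential space~\cite{KM} and may need doubly exponentially many
rules~\cite{Huynh}. Our lower bounds allow arbitrary auxiliary constants. The
one for convergent systems uses Squier's idea that critical pairs generate all
loops of derivations~\cite{SOK}, and is related to the syzygy bounds of Bayer
and Stillman~\cite{BS}. The construction of small systems borrows from
population protocols the idea of restarting a simulated machine whenever two
leaders meet~\cite{AADFP}. We know of no earlier singly exponential bound,
even for commutative semigroups.

\medskip\noindent\textit{Outline.}
Section~\ref{sec:shostak} fixes the setting. The completion procedure is
described in Section~\ref{sec:algo} and analyzed in Section~\ref{sec:correct}.
Section~\ref{sec:small} builds the singly exponential systems, and
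Section~\ref{sec:lower} proves the lower bounds.

\section{Shostak Theories and Canonized Rewriting}\label{sec:shostak}

In this section, we fix our notation and say precisely what is required of a
rewriting system.

The signature $\Sigma=\Sigma_{AC}\uplus\Sigma_\CE\uplus\Sigma_\X$ consists of
binary AC symbols, uninterpreted symbols (constants included), and the
function symbols of a consistent first-order theory \X. We also use an
infinite set $K$ of auxiliary constants. Models have at least two elements,
and $s=_T t$ means that $s\approx t$ holds in all models of $T$.

\paragraph{Monomials.}
A \emph{monomial} is a finite multiset, written multiplicatively. Its
\emph{degree} is its cardinality. Nested applications of an AC symbol $u$ are
flattened, so a term headed by $u$ is a \emph{$u$-monomial} of degree at least
two in terms not headed by $u$. Any other term is also viewed as a
$u$-monomial of degree one. A rule $l\to r$ between monomials rewrites
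$l\omega$ to $r\omega$ for every monomial $\omega$. A \emph{derivation} for a
set of monomial equations is a sequence of such steps, each using a specified
equation in either direction.

\paragraph{Shostak theories.}
We use the usual definition (see~\cite{KC}). The theory \X{} is a Shostak
theory if it has the following three properties.
\begin{itemize}
\item It is \emph{convex}: if a conjunction of equations entails a nonempty
disjunction of equations in \X, then it entails one of the disjuncts.
\item It has a computable \emph{canonizer} $\can_\X$. Thus $\can_\X(t)=_\X t$,
and $s=_\X t$ implies $\can_\X(s)=\can_\X(t)$. The canonizer introduces no new
variable. Variables and subterms of canonical terms are canonical.
\item It has a computable \emph{solver}. If $s\approx t$ is unsatisfiable in
\X, then $\solve(s\approx t)=\bot$. Otherwise the result is a substitution
$\theta=\{x_i\mapsto t_i\}$, where the $x_i$ occur in $s\approx t$ but in no
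$t_j$, such that
$\X\models s\approx t\leftrightarrow\exists\vec y.\bigwedge_i x_i\approx t_i$.
Here $\vec y$ lists the new variables of the $t_i$, which are chosen fresh.
In particular, $s\theta=_\X t\theta$.
\end{itemize}

Canonical $\Sigma_\X$-terms, with the operations
$\vec t\mapsto\can_\X(g(\vec t\,))$, form the \emph{free algebra} of \X. We
use convexity only through the following standard fact
(compare~\cite{Ganzinger}).

\begin{lem}\label{lem:free}
Every subalgebra of the free algebra embeds into a model of \X.
\end{lem}
\begin{proof}
It suffices to check that the free algebra satisfies every universal clause
valid in \X. An assignment in this algebra is a substitution. If it satisfies
the premises of the clause, their instances are valid in \X. The instantiated
disjunction of conclusions is then valid as well. It is nonempty because \X{}
is consistent, and by convexity one of its disjuncts is valid.
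\end{proof}

\paragraph{Global canonization.}
The canonizer $\can$ of~\cite[Section~3]{CCI} works bottom-up on ground terms
over $\Sigma\cup K$. It leaves symbols of $\Sigma_\CE\cup K$ in place, and it
flattens and sorts below AC symbols. At a symbol of $\Sigma_\X$ it applies
$\can_\X$, reading the maximal subterms not headed in $\Sigma_\X$ as variables
through a fixed injection. We have $\can(t)=_{AC,\X}t$, and subterms of
canonical terms are canonical. An \emph{atom} is a canonical ground term over
$\Sigma_\X\cup K$. The solver is applied to atoms by reading the constants of
$K$ as variables.

\paragraph{Canonized rewriting.}
A \emph{redex} for a ground rule $l\to r$ in a canonical term is a subterm $w$
of one of two forms. Either $w=l$, with contractum $r$; or $l$ is headed by
$u\in\Sigma_{AC}$ and $w$ is a $u$-monomial $l\omega$, with contractum
$r\omega$. Call $\can_\X$ \emph{non-duplicating} if it never increases the
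number of occurrences of a variable. The usual canonizers for linear
arithmetic and for constructors are non-duplicating.

\begin{defi}
If $\can_\X$ is non-duplicating, a step $s\rsa_R t$ replaces one occurrence of
a redex of $s$ by its contractum and then applies $\can$, as
in~\cite[Definition~4.1]{CCI}. Otherwise, it replaces all occurrences of that
redex before applying $\can$.
\end{defi}

Both kinds of steps have the same irreducible terms. To see why the second
kind is needed, let \X{} be the theory of $\mathbb N$ with $g(x,y)=x+1$, and
let $\can_\X(g(s,t))=g(s',s')$ with $s'=\can_\X(s)$. This is a Shostak theory.
If a canonical term $t$ is reducible, rewriting only in the second argument of
$g(t,t)$ and canonizing gives $g(t,t)$ again.

\begin{defi}
Let $E$ be a finite set of ground equations over $\Sigma$, and let $R$ be a
finite ground system over $\Sigma\cup K$.
\begin{itemize}
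\item $R$ \emph{decides} $E$ if $\rsa_R$ terminates on all canonical terms
over $\Sigma\cup K$, the term $\can(t)$ has a unique normal form for each
$t\in\TF$, and \eqref{eq:spec} holds.
\item $R$ is \emph{convergent} if $\rsa_R$ terminates and every canonical term
over $\Sigma\cup K$ has a unique normal form.
\item A set $G$ of ground equations or rules \emph{presents} $E$ if every
model of $G\cup AC\cup\X$ satisfies $E$ and, in every model of
$E\cup AC\cup\X$, the constants of $K$ can be interpreted so that $G$ holds.
\end{itemize}
\end{defi}

Thus $G$ presents $E$ when it is equivalent to $E$ in the sense required of
solvers. In that case $G$ and $E$ entail the same equations between terms of
$\TF$.

The \emph{size} of a set of equations or rules is its number of symbol
occurrences, except that in the systems we construct an atom counts as one
symbol. For an input of size $n$, they contain at most $n$ distinct atoms
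other than constants. The length of these depends on the given solver and
canonizer.

\section{Ground AC-Completion Modulo an Arbitrary \X}\label{sec:algo}

In this section, we describe the procedure and run it on the example of the
introduction. The solver is only asked to identify two atoms that are already
present. Its answers may enlarge the atoms, but they reduce their number.

\subsection{Term Abstraction}

Let $E$ have size $n\ge1$, with AC symbols written in binary form. Choose
distinct constants $\kappa_t\in K$ for the subterms $t$ of $E$ that are not
headed in $\Sigma_\X$. To every subterm $t$ we associate an atom $\bar t$. It
is $\can(g(\bar t_1,\dots,\bar t_r))$ if $t=g(t_1,\dots,t_r)$ with
$g\in\Sigma_\X$, and it is $\kappa_t$ otherwise. Put
\[
B_0=\{\bar s\approx\bar t\mid s\approx t\in E\}\ \cup\
\{h(\bar t_1,\dots,\bar t_r)\approx\kappa_t\mid
 t=h(t_1,\dots,t_r)\text{ occurs in }E,\ h\notin\Sigma_\X\}.
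\]
This set has at most $2n$ equations. Counting only the atoms that are a side
of an equation or an argument of a symbol outside $\Sigma_\X$, it has at most
$n$ atoms. It presents $E$: it entails $t\approx\bar t$ by induction on $t$,
and in a model of $E$ we can give $\kappa_t$ the value of $t$.

\subsection{The Algorithm}

A configuration $\cfg BPR$ consists of a \emph{base} $B$, a multiset $P$ of
pending equations and a set $R$ of rules. The initial configuration is
$\cfg{B_0}{B_0}{\emptyset}$. Every equation relates two atoms, or two nonempty
$u$-monomials in atoms, or has the form $f(\vec a)\approx b$ with
$f\in\Sigma_\CE$ and atoms $\vec a,b$.

The atoms of the base are numbered $x_1,\dots,x_k$ arbitrarily. The ordering
$\succ$ compares $u$-monomials by degree, and then by the exponents of
$x_k,x_{k-1},\dots,x_1$ in turn. We also set $f(\vec a)\succ b$. No relation
between $\succ$ and \X{} is assumed.

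For a rule $l\to r$, the set $\mathtt{CP}(l\to r,R)$ contains the critical
pair $r(m/l)\approx r'(m/l')$, where $m=\lcm(l,l')$, for each $l'\to r'$ in
$R$ such that $l$ and $l'$ are headed by the same AC symbol. We write
$B\theta$ for the result of replacing each atom $a$ of $B$ by $\can(a\theta)$.
The inference rules are given in Figure~\ref{fig:rules}.

\begin{figure}[ht]
\[
\begin{array}{lcl}
\textbf{Trivial}&
\dfrac{\cfg{B}{P\uplus\{s\approx s\}}{R}}{\cfg BPR}&\\[4mm]
\textbf{Simplify}&
\dfrac{\cfg{B}{P\uplus\{s\approx t\}}{R}}{\cfg{B}{P\uplus\{s'\approx t\}}{R}}&
s\rsa_R s'\\[4mm]
\textbf{Orient}&
\dfrac{\cfg{B}{P\uplus\{s\approx t\}}{R}}
      {\cfg{B}{P\uplus\mathtt{CP}(s\to t,R)}{R\cup\{s\to t\}}}&
s\succ t,\ s\text{ irreducible and not an atom}\\[4mm]
\textbf{Solve}&
\dfrac{\cfg{B}{P\uplus\{a\approx b\}}{R}}{\cfg{B\theta}{B\theta}{\emptyset}}&
a\ne b\text{ atoms},\ \solve(a\approx b)=\theta\\[4mm]
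\textbf{Bottom}&
\dfrac{\cfg{B}{P\uplus\{a\approx b\}}{R}}{\bot}&
a\ne b\text{ atoms},\ \solve(a\approx b)=\bot
\end{array}
\]
\caption{Completion modulo an arbitrary Shostak theory.}\label{fig:rules}
\end{figure}

The applications of \textbf{Solve} cut a run into \emph{phases}. The
\emph{degree} of an equation is the larger degree of its two sides, a side not
headed by an AC symbol having degree one. The \emph{normal strategy} selects a
pending equation of least degree, simplifies both sides fully, removes the
equation by one of the other four rules, and repeats.

\paragraph{Example.}
In \eqref{eq:example}, let $\kappa_1$ and $\kappa_2$ name $u(a,b)$ and
$u(a,c)$. Two applications of \textbf{Solve} substitute $\mathsf s(\kappa_1)$
for $\kappa_a$ and $\kappa_b$ for $\kappa_2$. If $\kappa_b$ is the largest
atom, the last phase produces
\[
\begin{array}{lll}
a\to\mathsf s(\kappa_1),& b\to\kappa_b,& c\to\kappa_c,\\
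u(\mathsf s(\kappa_1),\kappa_b)\to\kappa_1,\quad&
u(\mathsf s(\kappa_1),\kappa_c)\to\kappa_b,\quad&
u(\kappa_b,\kappa_b)\to u(\kappa_1,\kappa_c).
\end{array}
\]
Both sides of the goal normalize to $u(\kappa_1,\kappa_c)$.

\section{Correctness}\label{sec:correct}

This section proves the following theorem. We treat soundness, completeness
and termination in turn.

\begin{thm}\label{thm:main}
Let \X{} be any Shostak theory, and let $E$ be a set of ground equations of
size $n\geq 1$.
\begin{enumerate}
\item Every run is finite and calls the solver fewer than $n$ times.
\item A maximal run ends in $\bot$ if $E\cup AC\cup\X$ is inconsistent.
Otherwise it ends in $\cfg B\emptyset R$, where $R$ is convergent, presents
$E$ and decides $E$.
\item Under the normal strategy, the length of the run and the size of $R$ are
$2^{2^{O(n)}}$.
\end{enumerate}
\end{thm}

Given a configuration, let $A$ be the set of atoms of $B$. Let $B_u$ and $R_u$
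consist of the members of $B$ and $R$ with a side headed by $u\in\Sigma_{AC}$,
and let $R_\CE$ consist of the remaining rules. Each equation of $B_u$ has the
form $xy\approx z$ with $x,y,z\in A$. We write $\sim_u$ for the congruence
that $B_u$ generates on monomials over $A$.

\subsection{Soundness}

\begin{lem}\label{lem:sound}
In every reachable configuration, $B$ presents $E$, and $P\cup R$ is
equivalent to $B$ modulo AC. Moreover, $P\cup R$ uses only atoms of $A$, and
each of its members with a side headed by $u$ holds modulo $\sim_u$. If $\bot$
is reached, then $E\cup AC\cup\X$ is inconsistent.
\end{lem}
\begin{proof}
The assertions on $P\cup R$ hold at the start of a phase, and
\textbf{Trivial}, \textbf{Simplify} and \textbf{Orient} preserve them.

Consider an application of \textbf{Solve}. A model of $B$ satisfies
$a\approx b$. The fresh constants of $\theta$ can therefore be interpreted so
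that $\kappa\approx\kappa\theta$ holds for all $\kappa\in K$, and then
$B\theta$ holds. Conversely, a model of $B\theta$ becomes a model of $B$ when
each $\kappa$ is given the value of $\kappa\theta$. Neither change affects
$\Sigma$, so $B\theta$ presents $E$.

If \textbf{Bottom} applies, then $B$ has no model, and hence neither has $E$.
\end{proof}

\subsection{Completeness}

We first show how to pass from monomials to arbitrary terms. This step is
stated in a form that also serves in Section~\ref{sec:small}.

\begin{defi}\label{def:normalizer}
Let $\Pi_u\subset K$ be a finite set of \emph{private letters}, none of which
occurs in an atom of $A$. A \emph{normalizer} for $B_u$ is a finite set of
rules between nonempty $u$-monomials over $A\cup\Pi_u$, with left-hand sides
of degree at least two, such that:
\begin{enumerate}
\item[(N1)] rewriting terminates on all monomials;
\item[(N2)] every monomial $p$ over $A$ has a unique normal form $p\nf$, and
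$p\nf=q\nf$ if and only if $p\sim_u q$;
\item[(N3)] no monomial over $A$ has a single private letter as a reduct.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:lift}
Let $R_\CE$ be a finite set of rules $f(\vec a)\to b$ over $A$ with distinct
left-hand sides. For each $u$, let $R_u$ be a normalizer for $B_u$, empty when
$B_u$ is, and let the sets $\Pi_u$ be disjoint. Put
$R=R_\CE\cup\bigcup_uR_u$ and $G=R_\CE\cup\bigcup_uB_u$.

Then $\rsa_R$ terminates and $G\cup AC\cup\X$ is consistent. For terms $s,t$
without private letters, $\can(s)$ and $\can(t)$ have unique normal forms,
which coincide if and only if $s=_{G,AC,\X}t$.
\end{prop}
\begin{proof}
\emph{Termination.}
A \emph{node} of a flattened term is a subterm headed in
$\Sigma_{AC}\cup\Sigma_\CE$. We distinguish its occurrences if $\can_\X$ is
non-duplicating, and we identify them otherwise. Every redex is a node, and
atoms contain no node.

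Given a step, let $\varphi(s)$ be the canonical form of a subterm $s$ after
the replacement. The nodes of $\varphi(s)$ are images under $\varphi$ of
distinct nodes of $s$. This follows by induction on $s$. A contractum is
either an atom or a node with the same nodes below it as the redex.
Flattening only removes nodes. Finally, $\can_\X$ introduces no new variable,
nor any additional occurrence when occurrences are counted.

Hence the number of nodes never increases, and along an infinite reduction it
is eventually constant. From then on, $\varphi$ is a bijection between the
nodes of consecutive terms, so each node can be followed through the
reduction. The relation ``is below'' on nodes can only shrink, so it too is
eventually constant. Among the nodes that are the redex infinitely often, take
a lowest one. Eventually it changes only when it is itself the redex. As it
remains a node, it undergoes an infinite $R_u$-reduction for some $u$, in
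which its arguments outside $A\cup\Pi_u$ take no part. This contradicts (N1).

\smallskip\emph{Regular terms.}
Call a monomial over $A\cup\Pi_u$ \emph{reachable} if it is obtained by zero
or more $R_u$-steps from a possibly empty monomial over $A$, called its
\emph{origin}. By (N2), a reachable monomial has a unique normal form, and its
origin is unique modulo $\sim_u$. Products and reducts of reachable monomials
are reachable.

Call a canonical term \emph{regular} if, for each $u$, the letters of $\Pi_u$
occur only as arguments of $u$, and every node headed by $u$ has the form
\begin{equation}\label{eq:regular}
m\cdot t_1\cdots t_r,\qquad m\text{ reachable},\quad t_i\notin A\cup\Pi_u .
\end{equation}
Every regular term, viewed as a $u$-monomial, has the
form~\eqref{eq:regular}. Conversely, by (N3), a nonempty monomial of this
form is a regular term whenever the $t_i$ are regular and not headed by $u$.
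So regular terms are closed under the operations
$\vec t\mapsto\can(h(\vec t\,))$ for $h\in\Sigma$.

Let $K_0$ be the set of non-private constants of $K$. Let $\CM$ be a structure
for $\Sigma\cup K_0$ that satisfies $G$, $AC$ and the equations valid in \X.
Define the value $[t]_\CM$ of a regular term recursively, replacing $m$ by an
origin in each node~\eqref{eq:regular}. The choice of origin does not matter,
since $\CM$ satisfies $B_u$. We have
\[
[\can(h(t_1,\dots,t_r))]_\CM=h^\CM([t_1]_\CM,\dots,[t_r]_\CM).
\]
In particular, $[\can(t)]_\CM$ is the usual value of $t$ when $t$ has no
private letter.

A redex of a regular term is regular, and its contractum is regular with the
same value. Going up through the context, we conclude that $\rsa_R$ preserves
regularity and values. At a symbol outside $\Sigma_{AC}$ this is the displayed
identity. A node~\eqref{eq:regular} becomes the product
$m\cdot\varphi(t_1)\cdots\varphi(t_r)$ of $u$-monomials, and origins multiply.
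Consequently, if $\can(s)$ and $\can(t)$ have a common reduct, then
$s=_{G,AC,\X}t$.

\smallskip\emph{The model of normal forms.}
Let $\CN$ be the set of irreducible regular terms, with the following
operations.
\begin{itemize}
\item Each constant of $K_0$ denotes itself.
\item For $g\in\Sigma_\X$, let $g^\CN(\vec t\,)=\can(g(\vec t\,))$. This term
is irreducible, because all its nodes occur in $\vec t$.
\item For $f\in\Sigma_\CE$, let $f^\CN(\vec t\,)$ be $b$ if
$f(\vec t\,)\to b$ is in $R_\CE$, and $f(\vec t\,)$ otherwise.
\item If the product of the $u$-monomials $s$ and $t$ is~\eqref{eq:regular},
let $u^\CN(s,t)=(m\nf)\cdot t_1\cdots t_r$.
\end{itemize}
Since $((m\nf)m')\nf=(mm')\nf$ for reachable $m$ and $m'$, the operation
$u^\CN$ is AC. The $\Sigma_\X$-reduct of $\CN$ is isomorphic to a subalgebra
of the free algebra. Atoms of $A$ evaluate to themselves, so $\CN$ satisfies
$R_\CE$, and it satisfies each $B_u$ by (N2). An induction shows that
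$[t]_\CN=t$ for $t\in\CN$, because an irreducible reachable monomial is the
normal form of its origin. Hence $[t]_\CN$ is the only normal form of a
regular term $t$.

By Lemma~\ref{lem:free}, the $\Sigma_\X$-reduct of $\CN$ is contained in a
model $\CN'$ of \X. Choose a map $\CN'\to\CN$ that fixes $\CN$ pointwise, and
extend the other operations to $\CN'$ by first applying this map to their
arguments. The AC axioms and the values of ground terms are preserved. So
$\CN'$ is a model of $G\cup AC\cup\X$. If $s=_{G,AC,\X}t$, then $s$ and $t$
have the same value in $\CN$, which means that $\can(s)$ and $\can(t)$ have
the same normal form.
\end{proof}

\begin{lem}\label{lem:join}
Let $2\le d\le\infty$, and consider a reachable configuration with no pending
equation of degree at most $d$. Then $R_u$ is convergent on the monomials of
degree at most $d$. Two monomials joined by a $B_u$-derivation that stays
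within degree $d$ have the same normal form.
\end{lem}
\begin{proof}
Rewriting never raises the degree. So every equation of degree at most $d$
that entered $P$ in the current phase has been removed, after simplification,
by \textbf{Trivial} or \textbf{Orient}. Rules are not deleted within a phase,
so the two sides of such an equation are now joinable. This applies to the
equations of $B_u$, and to the critical pair of any two rules whose left-hand
sides have an lcm of degree at most $d$. Since $R_u$ is decreasing for
$\succ$, Newman's lemma gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2), for finite runs]
Some inference applies to every pending equation. Indeed, if its sides are
distinct and irreducible, then either both are atoms or the larger is not an
atom. So a finite maximal run ends in $\bot$ or in $\cfg B\emptyset R$. The
first case is covered by Lemma~\ref{lem:sound}.

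In the second case, Lemma~\ref{lem:sound} and Lemma~\ref{lem:join} with
$d=\infty$ show that $R_u$ is a normalizer for $B_u$ without private letters.
The rules of $R_\CE$ have distinct left-hand sides, by the side condition of
\textbf{Orient}. The sets $G=R_\CE\cup\bigcup_uB_u$, $R$ and $B$ are
equivalent, so all three present $E$. By Proposition~\ref{prop:lift},
$E\cup AC\cup\X$ is consistent, and $R$ is convergent and decides $E$.
\end{proof}

\subsection{Termination}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The solver is called on two distinct atoms of the base, and \textbf{Solve}
maps them to the same atom. As $B_0$ has at most $n$ atoms, there are fewer
than $n$ calls.

Within a phase, the set $A$ is fixed. No left-hand side added to $R_u$ is
divisible by an earlier one, so there are finitely many by Dickson's lemma.
The left-hand sides in $R_\CE$ are distinct and occur in $B$. Thus
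\textbf{Orient} is applied finitely often. The rules \textbf{Simplify} and
\textbf{Trivial} alone terminate, since $\succ$ is well founded.
\end{proof}

For the quantitative statement we use Dub\'e's bound~\cite{Dube}. If an ideal
in $N$ variables over a field is generated in degree at most $d$, then its
reduced Gr\"obner basis for any monomial ordering has degree at most
$2(d^2/2+d)^{2^{N-1}}$. Put
\[
D=2\cdot4^{2^n}.
\]
A pair $(l,r)$ of monomials over $A$ is \emph{short} if $l\succ r$ and some
$B_u$-derivation from $l$ to $r$ stays within degree $D$.

\begin{lem}\label{lem:short}
If a monomial $p$ is not the least element of its $\sim_u$-class, then $l$
divides $p$ for some short pair $(l,r)$.
\end{lem}
\begin{proof}
Let $I\subset\mathbb Q[x_1,\dots,x_k,h]$ be generated by the binomials $xy-zh$
for $xy\approx z$ in $B_u$. Order its monomials by total degree, and then by
$\succ$ after erasing $h$. A derivation from $p$ to some $q\prec p$ gives a
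homogeneous element $ph^i-qh^j$ of $I$ with leading monomial $ph^i$.

The reduced Gr\"obner basis of $I$ consists of homogeneous differences of
monomials. Their degree is at most $D$, since $k\le n$. One of them, say
$lh^{i'}-rh^{j'}$, has a leading monomial $lh^{i'}$ that divides $ph^i$. A
difference of two monomials lies in $I$ only if they are joined by a
derivation using the equations $xy\approx zh$ (see~\cite{MM}). Such a
derivation preserves the total degree. Erasing $h$ shows that $(l,r)$ is
short.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose that the normal strategy selects an equation between $u$-monomials of
degree greater than $D$. Then Lemma~\ref{lem:join} applies with $d=D$. For
every short pair $(l,r)$, the monomials $l$ and $r$ have the same normal form,
so $l$ is reducible. By Lemma~\ref{lem:short}, every irreducible monomial is
the least of its class. The two sides of the selected equation are
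$\sim_u$-equivalent, so the equation simplifies to a trivial one.

Thus all rules have degree at most $D$, and all equations have degree at most
$2D$. In each of the at most $n$ phases, each $R_u$ has at most $(D+1)^n$
rules, and at most $2n+n(D+1)^{2n}$ equations enter $P$. Each equation takes
at most $2(2D+1)^n+1$ inferences. All these numbers are $2^{2^{O(n)}}$.
\end{proof}

\section{Rewriting Systems of Singly Exponential Size}\label{sec:small}

In this section, we show that auxiliary constants save one exponential.

\begin{thm}\label{thm:small}
Let \X{} be any Shostak theory, and let $E$ be a set of ground equations of
size $n$ such that $E\cup AC\cup\X$ is consistent. Then one can construct a
ground system of size $2^{O(n)}$ that decides $E$.
\end{thm}

Take the final configuration of a run on $E$. We have seen that
$R_\CE\cup\bigcup_uB_u$ presents $E$. By Proposition~\ref{prop:lift}, it
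suffices to build a normalizer of size $2^{O(n)}$ for each of the at most $n$
nonempty sets $B_u$. Fix one of them, and write $\hat p$ for the least
monomial equivalent to $p$. Atoms are irreducible for the convergent system
obtained by completion, so $\hat x_j=x_j$ for all $j$.

A monomial of degree at most $D$ can be written with $2^{O(n)}$ bits. We
therefore let the rules simulate a machine that searches for short pairs. The
difficulty is that each atom of the input must bring its own copy of the
machine, and commutativity mixes the memories of these copies. We arrange that
every step is sound and decreasing even on mixed memories, and that merging
two copies restarts the computation.

\subsection{The Machine}

Define a weight on monomials over $A$, additive on products, by
$\wt(x_j)=(2D)^{k+1}+(2D)^j$. Note that $\wt(x_j)$ is a sum of two powers of
two. Every short pair satisfies
\begin{equation}\label{eq:gain}
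\wt(l)-\wt(r)\ge D .
\end{equation}
Indeed, if $\deg l>\deg r$, the difference is at least
$(2D)^{k+1}-D(2D)^k$. Otherwise it is at least $(2D)^j-D(2D)^{j-1}$, where $j$
is the largest index at which the exponents differ.

The machine has registers $v_1,\dots,v_k$ of $b=\log_2(4D)$ bits each. They
hold the monomial $x^v=\prod_j x_j^{v_j}$. Put $Z=4D\sum_j\wt(x_j)$, so that
$\wt(x^v)\le Z$ for all contents. A further register $z$ is wide enough to
hold $4Z$. A \emph{round} is the following computation.
\begin{enumerate}
\item[(a)] While some $v_j$ exceeds $D$, decrement $v_j$ and $z$ and
\emph{emit} $x_j$, all in one instruction.
\item[(b)] If there is a short pair $(l,r)$ with $l$ dividing $x^v$, take the
first one and follow a derivation from $l$ to $r$ within degree $D$. For each
of its steps, which replaces one side $p$ of an equation of $B_u$ by the other
side $q$, execute the single instruction
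\[
x^v:=(x^v/p)\,q,\qquad z:=z+\wt(p)-\wt(q).
\]
Then return to (a).
\item[(c)] Otherwise, decrement $z$ until $z=Z$, and halt in the state
$\wait_J$, where $J=\{j\mid v_j<D\}$.
\end{enumerate}

\begin{lem}\label{lem:round}
Start a round either with $z=2Z$ and arbitrary $v$, or with $z=Z$ and all
$v_j\le D$. Then $0\le z\le3Z$ and $0\le v_j<4D$ throughout. The round halts
with $z=Z$, with all $v_j\le D$, and with no short pair $(l,r)$ such that $l$
divides $x^v$.
\end{lem}
\begin{proof}
The quantity $z+\wt(x^v)$ never increases, so $z\le3Z$. We claim that
\[
z\ge Z+\sum_j\max(v_j-D,0)
\]
whenever control is in (a). This holds initially, and emission preserves it.
On entering (b), we thus have $z\ge Z$ and all $v_j\le D$. During (b), all
$v_j$ stay at most $2D$, and $z\ge0$ because $z+\wt(x^v)$ is constant. At the
end of (b), we have $z\ge Z+D$ by \eqref{eq:gain}, while the sum above is at
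most $\deg r\le D$. This proves the claim. Each pass through (b) lowers
$\wt(x^v)$, so (c) is reached, and it is reached with $z\ge Z$.
\end{proof}

The monomials of degree at most $D$ and the $B_u$-steps between them form a
graph whose vertices have $O(kb)$ bits. By Savitch's algorithm~\cite{Savitch},
distances in this graph can be computed in space $2^{O(n)}$. In the same space
we can find the first applicable short pair and list a shortest derivation
step by step.

So a round is executed by a deterministic machine with $2^{O(n)}$ states and
$2^{O(n)}$ binary \emph{cells}, which make up the registers and a work tape.
Head positions are part of the state. The machine begins in the state $\start$
with a zero tape. Besides changing the state, an instruction either reads one
cell, which it may overwrite if it is a tape cell, or performs one of the
updates in (a), (b) and (c).

A halting computation never repeats a configuration, so a round takes fewer
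than $2^\tau$ steps for some $\tau=2^{O(n)}$. We add a \emph{clock} register
$c$ of $\tau$ bits, which every instruction decrements.

\subsection{Simulation by Rewriting}

The private letters are the states of the machine, an extra state $\reset$,
two letters $[i,0]$ and $[i,1]$ for each cell $i$, a letter $\sig$, and
letters $y_{j,t}$ for $1\le j\le k$ and $0\le t<b$. An expression such as
$\langle\mathit{tape}=0,c=0\rangle$ denotes the product of the letters that
describe the indicated contents.

Define a morphism $\val$ from monomials in private letters to monomials over
$A$ as follows. It sends $y_{j,t}$ to $x_j^{2^t}$. It sends $[i,1]$ to
$x_j^{2^t}$ when $i$ is bit $t$ of $v_j$. It sends all other letters to $1$.

The system $M$ has seven groups of rules. The first group, (M1), encodes the
instructions. Adding $\pm2^t$ to a register changes a block of bits from
$01\cdots1$ to $10\cdots0$, or conversely. Apart from reading or writing one
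cell, an instruction is a sequence of at most ten such updates: three on the
$v_j$, six on $z$ and one on $c$. On the $v_j$ we subtract before adding, and
on $z$ we add before subtracting.

For each instruction, each result of its read, and each way in which its
carries can propagate without overflow or underflow, (M1) contains one rule.
The left-hand side is the state times the initial contents of the cells
touched. The right-hand side is the next state times the final contents of the
same cells, multiplied by $y_{j,0}$ if $x_j$ is emitted. The number of rules
per instruction is polynomial in the number of cells.

In the other groups, $q$ and $q'$ range over all states.
\begin{enumerate}
\item[(M2)] $q\,q'\to q\cdot\sig$ and
$[i,\varepsilon][i,\varepsilon']\to[i,\varepsilon]\cdot\sig\cdot\eta$. Here
$\eta=y_{j,t}$ if $\varepsilon'=1$ and $i$ is bit $t$ of $v_j$, and $\eta=1$
otherwise.
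\item[(M3)] $q\cdot\sig\to\reset$.
\item[(M4)] $\reset\cdot[i,1]\to\reset\cdot[i,0]$ for the cells of the tape,
of $c$ and of $z$; and $\wait_J\cdot[i,1]\to\wait_J\cdot[i,0]$ for the cells
of the tape and of $c$.
\item[(M5)] $\reset\cdot\langle\mathit{tape}=0,c=0,z=0\rangle\to
\start\cdot\langle\mathit{tape}=0,c=2^\tau-1,z=2Z\rangle$.
\item[(M6)] $\wait_J\cdot y_{j,0}\cdot\langle\mathit{tape}=0,c=0\rangle\to
\start\cdot\langle\mathit{tape}=0,c=2^\tau-1\rangle$ for $j\in J$, combined as
above with an increment of $v_j$.
\item[(M7)] $q\cdot y_{j,t}\to q\cdot y_{j,t-1}^2$ for $t\ge1$.
\end{enumerate}
The size of $M$ is $2^{O(n)}$. Every left-hand side has degree at least two
and contains each letter at most twice.

\begin{lem}\label{lem:M}
On arbitrary monomials in private letters, $M$ terminates and preserves $\val$
modulo $\sim_u$.
\end{lem}
\begin{proof}
Only the rules for the updates in (b) change $\val$. Because subtraction comes
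first, the two sides of such a rule have values $p\omega$ and $q\omega$ for
some monomial $\omega$, where $p\approx q$ is in $B_u$.

For termination, let $z(m)$ be the sum of $2^t$ over all occurrences in $m$ of
letters $[i,1]$ such that $i$ is bit $t$ of $z$. Define $c(m)$ likewise, and
write $|m|_y$ for the exponent of $y$ in $m$. We compare monomials
lexicographically by the following natural numbers:
\begin{enumerate}
\item the number of state letters and cell letters;
\item $|m|_\sig$;
\item $|m|_\reset$;
\item $\wt(\val(m))+z(m)+\sum_{j,t}2^t|m|_{y_{j,t}}$;
\item $c(m)$;
\item the number of letters $[i,1]$, plus $\sum_{j,t}3^t|m|_{y_{j,t}}$.
\end{enumerate}
The groups (M2), (M3), (M5), (M6) and (M1) decrease components 1, 2, 3, 4 and
5 respectively. The groups (M4) and (M7) decrease component 6. No group
increases an earlier component. In particular, emission and the updates in (b)
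leave component 4 unchanged, which is the purpose of the register $z$.
\end{proof}

For a nonempty monomial $p=\prod_jx_j^{p_j}$, put $v_j=\min(p_j,D)$ and
$J=\{j\mid v_j<D\}$, and define
\[
\Conf(p)=\wait_J\cdot\langle v_1,\dots,v_k,\ z=Z,\ c=0,\ \mathit{tape}=0\rangle
\cdot\prod_j y_{j,0}^{\,p_j-v_j}.
\]
This monomial is $M$-irreducible and has value $p$. Let $\gamma$ be the
morphism that sends each $x_j$ to $\Conf(x_j)$ and fixes the private letters.

\begin{lem}\label{lem:stabilize}
For every nonempty monomial $p$ over $A$, every maximal $M$-reduction from
$\gamma(p)$ ends in $\Conf(\hat p)$.
\end{lem}
\begin{proof}
If $p=x_j$, then $\gamma(p)$ is irreducible and $\hat p=p$. So let
$\deg p\ge2$. The reduction is finite by Lemma~\ref{lem:M}. Each of its
monomials contains at least one state, and at least one letter for every cell.
The last monomial contains exactly one of each, by (M2), and no $\sig$, by
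(M3). Only (M2) changes the number of states or of letters for a cell. So (M2)
is used, and therefore (M3) is used too.

Consider the last (M3) step. After it no $\sig$ is present or created, since
nothing could remove it. Hence no (M2) step follows. It follows that right
after this step there is already exactly one state, namely $\reset$, and
exactly one letter for each cell.

From then on the monomial describes a single machine, which (M7) does not
affect. The rules (M4) and (M5) start a round with $z=2Z$. The rules (M1)
execute it faithfully: no register leaves its range, by Lemma~\ref{lem:round},
and the clock suffices. Then (M4) clears the tape and the clock. The rules
(M6) may start another round, with $z=Z$ and all $v_j\le D$, and so on. The
reduction cannot stop in the state $\reset$ or inside a round.

So it stops in a state $\wait_J$, with $z=Z$ and with a zero tape and clock.
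No $y_{j,t}$ with $t\ge1$ remains, and no $y_{j,0}$ with $j\in J$. The last
monomial is therefore $\Conf(p')$ for some $p'$, and $p'\sim_up$ by
Lemma~\ref{lem:M}. If $(l,r)$ were a short pair with $l$ dividing $p'$, then
$l$ would divide $x^v$, because its exponents are at most $D$.
Lemma~\ref{lem:round} excludes this. Thus $p'=\hat p$ by
Lemma~\ref{lem:short}.
\end{proof}

\subsection{The Normalizer}

Atoms are shared with the other symbols and must stay irreducible, so we
cannot use the rules $x_j\to\Conf(x_j)$. Instead, an atom is expanded only as
part of an $M$-step. Let $R_u$ now consist of the rules
\begin{enumerate}
\item[(F)] $\Conf(x_j)\to x_j$, for $1\le j\le k$;
\item[(U)] $\xi\cdot(l/\delta)\to r\cdot(\gamma(\xi)/\delta)$, where $l\to r$
is in $M$, $\xi$ is a monomial over $A$ with all exponents at most two, and
$\delta=\gcd(l,\gamma(\xi))$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
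There are $3^k$ choices of $\xi$, so $R_u$ has size $2^{O(n)}$. We check that
it is a normalizer. Its right-hand sides are nonempty. Its left-hand sides
have degree at least two: the only case to examine is $\xi=x_j$, and then
$l/\delta\ne1$ because $\Conf(x_j)$ is $M$-irreducible.

The morphism $\gamma$ maps a (U) step to an $M$-step. It maps an (F) step to
an equality, and (F) steps lower the degree. This gives (N1). If $m$ is a
reduct of a nonempty monomial over $A$, then $\gamma(m)$ contains both a state
and cell letters. This gives (N3).

Next, if $m$ is $R_u$-irreducible, then $\gamma(m)$ is $M$-irreducible. To see
this, write $m=p_0m_0$ with $p_0$ over $A$ and $m_0$ private, and suppose that
a left-hand side $l$ of $M$ divides $\gamma(p_0)m_0$. Let $\xi$ be $p_0$ with
its exponents truncated at two. The exponents of $l$ are at most two, so
$\delta=\gcd(l,\gamma(\xi))$ equals $\gcd(l,\gamma(p_0))$. Hence $l/\delta$
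divides $m_0$, and a (U) rule applies to $m$.

Now let $m$ be any normal form of a nonempty monomial $p$ over $A$. By
Lemma~\ref{lem:stabilize}, $\gamma(m)=\Conf(\hat p)$. Observe that
$\Conf(x_j)$ divides $\Conf(\hat p)$ only if $\hat p=x_j$. So if $\hat p$ is
not an atom, then $m$ contains no $x_j$ and equals $\Conf(\hat p)$. If
$\hat p=x_j$, then $m$ is $x_j$ or $\Conf(x_j)$, and (F) excludes the latter.
In both cases $m$ and $\hat p$ determine each other, which is (N2).
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section, \X{} is the empty theory and $\Sigma$ consists of one AC
symbol and constants. Terms are then nonempty monomials, and $\rsa_R$ is
ordinary rewriting of monomials. The systems below may use any constants of
$K$, and no ordering is prescribed.

\begin{thm}\label{thm:lower}
There are sets $E_n$ and $E'_n$ of ground equations, of size $O(n)$, with the
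following properties.
\begin{enumerate}
\item Every convergent system that presents $E_n$ has $2^{2^{\Omega(n)}}$
rules.
\item For large $n$, every system that decides $E'_n$ has size greater than
$2^{n/2}$.
\end{enumerate}
\end{thm}

We use two constructions of Mayr and Meyer.

\begin{fact}[\cite{MM}]\label{fact:MM}\leavevmode
\begin{enumerate}
\item For $n\ge1$ there is a set $\mathcal P_n$ of equations between nonempty
monomials, of size $O(n)$, with four distinguished letters
$\mathsf S,\mathsf F,\mathsf C,\mathsf B$. The letter $\mathsf B$ occurs only
once, in an equation $L\approx L'\mathsf B$. The monomials equivalent to
$\mathsf{SC}$ that contain $\mathsf S$ or $\mathsf F$ are exactly
$\mathsf{SC}$ and $\mathsf{FCB}^e$, where $e=2^{2^n}$.
\item To a deterministic three-counter machine with states $1,\dots,m$, and
with fixed initial and final states, one can associate a set of equations with
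two distinguished letters $q_{\rm in},q_{\rm fin}$. The set consists of a part
of size $O(m)$ that does not depend on the instructions, and of one part of
size $O(1)$ for each instruction, which does not depend on the other
instructions. If the run from zero counters keeps them between $0$ and
$2^{2^m}$, then it reaches the final state if and only if $q_{\rm in}$ and
$q_{\rm fin}$ are equivalent.
\end{enumerate}
\end{fact}

\subsection{Convergent Systems}

We obtain $E_n$ from $\mathcal P_n$ using six new letters. We replace
$L\approx L'\mathsf B$ by the two equations $La_1\approx L'b_1$ and
$La_2\approx L'b_2$, and we add
\[
g_0\mathsf S\approx g_1\mathsf S,\qquad g_0\mathsf F\approx g_1\mathsf F .
\]
Write $\sim$ for the resulting congruence. It preserves the \emph{bidegree}
\[
\beta(m)=(|m|_{a_1}+|m|_{b_1},\ |m|_{a_2}+|m|_{b_2}).
\]
Erasing $a_1,a_2,g_0,g_1$ and sending $b_1,b_2$ to $\mathsf B$ \emph{projects}
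$E_n$-derivations to $\mathcal P_n$-derivations. The \emph{parity} of a
derivation is the number of its uses of $g_0\mathsf S\approx g_1\mathsf S$,
modulo two. A \emph{loop at $\nu$} is a derivation from $\nu$ to itself.

Let $d$ be the least integer such that some $\mathcal P_n$-derivation from
$\mathsf{SC}$ to $\mathsf{FCB}^e$ keeps the exponent of $\mathsf B$ at most
$d$. Then $d\ge e$. For $0\le i\le d$, put
$\mu_i=g_0\,\mathsf{SC}\,a_1^ia_2^{d-i}$.

\begin{lem}\label{lem:loops}
There is an odd loop at $\mu_i$. Moreover, if there is an odd loop at $\nu$
and $\nu\omega\sim\mu_i$ for some monomial $\omega$, then
$\beta(\nu)=(i,d-i)$.
\end{lem}
\begin{proof}
A derivation witnessing the value of $d$ lifts to an $E_n$-derivation from
$\mu_i$. Indeed, there are always $d$ letters among $a_1,a_2,b_1,b_2$, so
$a_1$ or $a_2$ is available whenever a $\mathsf B$ has to be created. Follow
this lift, and change $g_0$ to $g_1$ using $\mathsf F$. Then follow the lift
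backwards, and change $g_1$ to $g_0$ using $\mathsf S$. This loop is odd.

Now take an odd loop at $\nu$. It restores the exponent of $g_0$, so it uses
both added equations. It therefore passes through a monomial $\nu'$ containing
$\mathsf S$ and a monomial $\nu''$ containing $\mathsf F$. By
Fact~\ref{fact:MM}(1), the projections of $\nu'\omega$ and $\nu''\omega$ are
$\mathsf{SC}$ and $\mathsf{FCB}^e$. In particular, $\omega$ contains neither
$b_1$ nor $b_2$. By the minimality of $d$, some monomial of the loop contains
at least $d$ letters $b_1,b_2$. So the components of $\beta(\nu)$ sum to at
least $d$. Since $\beta(\nu)\le\beta(\mu_i)=(i,d-i)$ componentwise, equality
holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Let $R$ be convergent and present $E_n$. The commutative semigroup defined by
$E_n$ is a model of $E_n$, so the constants of $K$ can be interpreted in it to
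satisfy $R$. This gives a morphism $\pi$ from monomials over the extended
alphabet to monomials over the original one. It fixes the original letters,
and $\pi(l)\sim\pi(r)$ for every rule $l\to r$.

Fix an $E_n$-derivation from $\pi(l)$ to $\pi(r)$ for each rule, and give the
rule the parity of that derivation. A sequence of $R$-steps, taken in either
direction, is then mapped to an $E_n$-derivation. Its parity is the sum of the
parities of the rules used.

We choose at most $|R|^2+|E_n|$ \emph{basic loops}, where $|\cdot|$ counts
rules or equations.
\begin{itemize}
\item For each pair of rules with left-hand sides $l,l'$, fix reductions that
join the two reducts of $\lcm(l,l')$. The image of this diagram is a loop at
$\pi(\lcm(l,l'))$.
\item For each equation $p\approx q$ of $E_n$, fix reductions that join $p$
and $q$. They exist because $R$ entails $E_n$ and is confluent. Their image,
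closed by one use of the equation, is a loop at $p$.
\end{itemize}

Suppose that, for some $i$, no basic loop is at a monomial of bidegree
$(i,d-i)$. The set $\mathcal C=\{m\mid\pi(m)\sim\mu_i\}$ is closed under
rewriting. By Lemma~\ref{lem:loops}, a basic loop is even whenever the
corresponding monomial $\lcm(l,l')$ or $p$ divides a member of $\mathcal C$.

We claim that all reductions from $m\in\mathcal C$ to its normal form have the
same parity $h(m)$. We argue by induction along $R$. Consider two first steps
$m\to m_1$ and $m\to m_2$. A multiple of the diagram chosen for these two
rules joins $m_1$ and $m_2$ at some $m_3$. The two paths from $m$ to $m_3$
have the same parity, because the basic loop is even. Extend both by one
reduction from $m_3$ to its normal form. The induction hypothesis at $m_1$ and
at $m_2$ then gives the claim for $m$.

Now consider an $E_n$-step between $p\omega$ and $q\omega$ in $\mathcal C$.
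The chosen reductions joining them have total parity $h(p\omega)+h(q\omega)$.
This is also the parity of the step, again because the basic loop is even.
Summing along the odd loop at $\mu_i$ gives $0=1$, a contradiction.

So each of the $d+1$ bidegrees belongs to some basic loop, and
$|R|^2+|E_n|\ge d+1>2^{2^n}$.
\end{proof}

\subsection{Deciding Systems}

Terminating systems of monomial rules admit linear potential functions (see,
for instance,~\cite{DH}). We need a quantitative version of this fact.

\begin{lem}\label{lem:length}
If a terminating system has at most $N$ letter occurrences, then every
reduction from a monomial of degree $s$ has length at most $sN^{2N}$.
\end{lem}
\begin{proof}
View monomials as vectors indexed by the letters of the system. No nontrivial
nonnegative integer combination of the vectors $r-l$, for rules $l\to r$, is
componentwise nonnegative. Otherwise these rules could be repeated forever
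from a large enough monomial. By Farkas' lemma, the polyhedron defined by
$w\ge0$ and by $w\cdot(l-r)\ge1$ for all rules is nonempty. By Cramer's rule,
it has a vertex $w$ with coordinates at most $N!\,N^N\le N^{2N}$. Each step
lowers the nonnegative number $w\cdot m$ by at least one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
We diagonalize against all small systems. Put $N=\lfloor2^{n/2}\rfloor$. Take
an alphabet consisting of $q_{\rm in}$, $q_{\rm fin}$, letters
$g_{i,0},g_{i,1}$ for $1\le i\le n$, and $N$ further letters. For
$x\in\{0,1\}^n$, put $g_x=\prod_ig_{i,x_i}$.

Consider a list of rules over this alphabet with at most $N$ letter
occurrences. Run it from $g_xq_{\rm in}$ and from $g_xq_{\rm fin}$, always
applying the first applicable rule, until none applies or $(n+1)N^{2N}$ steps
have been made. Say that the list \emph{accepts} $x$ if the two results are
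equal. This can be tested in space $2^{O(n)}$.

There are only $2^{O(N\log N)}$ such lists. So, for large $n$, some subset of
$\{0,1\}^n$ is not the set accepted by any of them. Let $L_n$ be the first
such subset, and let $L_n$ be empty for the remaining $n$. Exhaustive search
decides $L=\bigcup_nL_n$ in space $2^{O(n)}$.

By the usual simulation of tapes by counters~\cite{FMR}, there is a fixed
three-counter machine that, started on the number with binary expansion $1x$,
reaches its final state if and only if $x\in L$. Its counters stay below
$2^{2^{cn}}$ for some constant $c$. Precede it with $O(n)$ instructions that
load this number by successive doublings. We arrange that $x_i$ affects only
one instruction, which adds $x_i$ to a counter. Pad the machine so that its
number of states is $O(n)$ and at least $cn$, and apply
Fact~\ref{fact:MM}(2).

Let $E'_n$ contain all parts of the resulting set that do not depend on $x$.
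For each $i$ and each $\varepsilon\in\{0,1\}$, let it also contain the
equations for the instruction that adds $x_i=\varepsilon$, with both sides
multiplied by $g_{i,\varepsilon}$. Then $E'_n$ has size $O(n)$. No step
creates or removes a letter $g_{i,\varepsilon}$. Hence $g_xq_{\rm in}$ and
$g_xq_{\rm fin}$ are equal modulo $E'_n$ if and only if $x\in L_n$.

Suppose that a system of size at most $N$ decides $E'_n$. After renaming its
other letters, it is one of the lists above. By Lemma~\ref{lem:length} it
accepts exactly $L_n$, a contradiction.
\end{proof}

\section{Conclusion}

Ground AC-completion can be carried out modulo every Shostak theory, with no
relation between the solver and a term ordering. The worst-case size of a
convergent system presenting an input of size $n$ is $2^{2^{\Theta(n)}}$, and
completion under the normal strategy meets this bound. The worst-case size of
a terminating system that decides the word problem in the sense
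of~\eqref{eq:spec} is $2^{\Theta(n)}$.

The smaller systems do not make normalization fast, since the word problem
remains hard for exponential space. They are confluent on all reducts of input
terms, but they need not be confluent on arbitrary terms with private letters,
and they need not present the input. One intermediate question is therefore
left open: the size of systems that decide $E$ and are convergent on all
terms, without being required to present $E$. Our results place it between
$2^{\Omega(n)}$ and $2^{2^{O(n)}}$.

\begin{thebibliography}{99}\small
\bibitem{AADFP} D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer and
R.~Peralta. Computation in networks of passively mobile finite-state sensors.
\emph{Distributed Computing} 18:235--253, 2006.
\bibitem{BTV} L.~Bachmair, A.~Tiwari and L.~Vigneron. Abstract congruence
closure. \emph{J. Automated Reasoning} 31:129--168, 2003.
\bibitem{BS} D.~Bayer and M.~Stillman. On the complexity of computing
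syzygies. \emph{J. Symbolic Computation} 6:135--147, 1988.
\bibitem{CCI} S.~Conchon, \'E.~Contejean and M.~Iguernelala. Canonized
rewriting and ground AC completion modulo Shostak theories: design and
implementation. \emph{Logical Methods in Computer Science} 8(3:16), 2012.
\bibitem{DH} D.~Doty and B.~Heckmann. The computational power of discrete
chemical reaction networks with bounded executions. arXiv:2405.08649, 2024.
\bibitem{Dube} T.~W. Dub\'e. The structure of polynomial ideals and Gr\"obner
bases. \emph{SIAM J. Computing} 19:750--773, 1990.
\bibitem{FMR} P.~C. Fischer, A.~R. Meyer and A.~L. Rosenberg. Counter machines
and counter languages. \emph{Mathematical Systems Theory} 2:265--283, 1968.
\bibitem{Ganzinger} H.~Ganzinger. Shostak light. In \emph{CADE-18}, 2002.
\bibitem{Huynh} D.~T. Huynh. A superexponential lower bound for Gr\"obner
bases and Church--Rosser commutative Thue systems. \emph{Information and
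Control} 68:196--206, 1986.
\bibitem{Kapur} D.~Kapur. Modularity and combination of associative
commutative congruence closure algorithms enriched with semantic properties.
\emph{Logical Methods in Computer Science} 19(1:19), 2023.
\bibitem{KM} U.~Koppenhagen and E.~W. Mayr. An optimal algorithm for
constructing the reduced Gr\"obner basis of binomial ideals. \emph{J. Symbolic
Computation} 28:317--338, 1999.
\bibitem{KC} S.~Krsti\'c and S.~Conchon. Canonization for disjoint unions of
theories. \emph{Information and Computation} 199:87--106, 2005.
\bibitem{Marche} C.~March\'e. On ground AC-completion. In \emph{RTA}, 1991.
\bibitem{MM} E.~W. Mayr and A.~R. Meyer. The complexity of the word problems
for commutative semigroups and polynomial ideals. \emph{Advances in
Mathematics} 46:305--329, 1982.
\bibitem{NR} P.~Narendran and M.~Rusinowitch. Any ground
associative-commutative theory has a finite canonical system. In \emph{RTA},
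1991.
\bibitem{NO} G.~Nelson and D.~C. Oppen. Simplification by cooperating decision
procedures. \emph{ACM Trans. Programming Languages and Systems} 1:245--257,
1979.
\bibitem{RV} C.~Ringeissen and L.~Vigneron. Combined abstract congruence
closure for associative or commutative theories. In \emph{UNIF}, 2024.
\bibitem{Savitch} W.~J. Savitch. Relationships between nondeterministic and
deterministic tape complexities. \emph{J. Computer and System Sciences}
4:177--192, 1970.
\bibitem{SR} N.~Shankar and H.~Rue\ss. Combining Shostak theories. In
\emph{RTA}, 2002.
\bibitem{Shostak} R.~E. Shostak. Deciding combinations of theories.
\emph{J. ACM} 31:1--12, 1984.
\bibitem{SOK} C.~C. Squier, F.~Otto and Y.~Kobayashi. A finiteness condition
for rewriting systems. \emph{Theoretical Computer Science} 131:271--294, 1994.
\end{thebibliography}

\end{document}
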